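\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}

\title{Symmetries and conservation laws of $\gl$-regular Nijenhuis operators:
a short proof via one ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev proved that the symmetries of a $\gl$-regular Nijenhuis operator $L$ form a commutative algebra of mutual strong symmetries. In the analytic case they described this algebra and all conservation laws near an arbitrary point, and they applied the theory to integrate a non-diagonalisable system of hydrodynamic type.

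We give a short self-contained proof of these results. The original proof depends on the solvability of two overdetermined nonlinear PDE systems and on the Cauchy--Kovalevskaya theorem. We use instead the ordinary differential equation $\dot u=(\lambda\,\Id-L(u))\,\xi$. The same argument gives a closed formula for the solutions of the hydrodynamic system, and it extends to singular points of smooth operators with real spectrum.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Foreword}

The main result of \cite{nij4} is a description of the symmetries and conservation laws of a $\gl$-regular Nijenhuis operator $L$ that remains valid where eigenvalues collide. It is stated there in three parts, Theorems 1.2, 1.3 and 1.5, and its main application is the integration procedure of Theorem 1.7.\footnote{We use the numbering of the arXiv version of April 2023. The other theorems of \cite{nij4}, on splitting, on a single Jordan block and on the symmetries and conservation laws of the hydrodynamic system, are not needed here.} The purpose of this note is to prove these four theorems in full by more elementary means.

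The hard part is the existence of a regular symmetry and of a regular conservation law. In \cite{nij4} it is imported from \cite{nij3}, where $L$ is reduced to two companion forms. Each reduction is an overdetermined quasilinear PDE system, which must be shown to be in involution before analytic existence theory applies. To describe all symmetries and conservation laws, \cite{nij4} then treats two further PDE systems by the Cauchy--Kovalevskaya theorem. The later paper \cite{dual} extends the theory to operator Frobenius algebras and obtains analytic conservation laws from a duality theorem for such algebras. Another approach to non-diagonalisable systems, through canonical coordinates on regular $F$-manifolds, is developed in \cite{lpg}.

Our proof has three steps.
\begin{itemize}
\item The Leibniz rule gives one identity, from which all the algebraic properties follow. It also shows that symmetries correspond to first integrals of the vector fields $(\lambda\,\Id-L)\xi$ modulo the characteristic polynomial.
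\item Following the trajectories of these fields from an initial curve, we obtain one first integral $\phi(u,\lambda)$. All the others are functions of $\phi$ and $\lambda$.
\item The operator $\phi(L)$ is a regular symmetry, and a contour integral built from $\phi$ gives a regular conservation law.
\end{itemize}
There are no compatibility conditions to check, and no normal form or existence theorem for PDEs is used. From analysis we need the dependence of ODE solutions on parameters, the inverse function theorem and Cauchy's integral formula.

Several ideas are borrowed. The tensor $T$ of Section \ref{s:alg}, its linearity over $L$, the product rule and the formula for $\ddd(M^*\theta)$ come from \cite[\S\S 2.2, 2.3]{nij4}; that section condenses the original argument and adds a converse. The link between companion coordinates and solutions, used in Section \ref{s:app}, is from \cite{nij3,nij4}. A Nijenhuis operator is the anchor of a Lie algebroid \cite{ksm}, and Lemma \ref{key} adapts the classical flow argument behind Hermann's integrability theorem \cite{hermann} and the splitting theorem for Lie algebroids \cite{fernandes,blm}. Part (b) of that lemma is a relative of the matrix equation in \cite[Theorem 1.2]{nij3}. What is new, as far as we know, is to run the flow argument for the whole pencil $\lambda\,\Id-L$, eigenvalues included, and to read off both symmetries and conservation laws from the resulting function.

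\subsection{Basic definitions}

We work with germs at a point $\pp$ of an $n$-dimensional manifold. All objects are smooth, or all are real analytic. For commuting operator fields $R$ and $M$, the expression
$$
\langle R,M\rangle(\xi,\eta)=M[R\xi,\eta]+R[\xi,M\eta]-[R\xi,M\eta]-RM[\xi,\eta]
$$
is a tensor \cite{nijenhuis}, and $\langle R,M\rangle(\xi,\eta)=-\langle M,R\rangle(\eta,\xi)$. An operator field $L$ is {\it Nijenhuis} if $\langle L,L\rangle=0$. A field $M$ commuting with $L$ is a {\it symmetry} of $L$ if $\langle L,M\rangle(\xi,\xi)=0$ for all $\xi$, and a {\it strong symmetry} if $\langle L,M\rangle=0$. A {\it conservation law} of $L$ is a $1$-form $\theta$ such that $\theta$ and $L^*\theta$ are closed. Throughout,
$$
K=\lambda\,\Id-L,\qquad \chi(u,\lambda)=\det K=\lambda^n-\sigma_1\lambda^{n-1}-\dots-\sigma_n .
$$

We call $L$ {\it $\gl$-regular} if it has a {\it cyclic} vector, that is, a vector $e$ for which $e,Le,\dots,L^{n-1}e$ is a basis. If this holds at $\pp$, it holds nearby. We use the following standard linear algebra. The minimal polynomial of such an operator is $\chi$, and its centraliser $\ZZ$ is the commutative algebra with basis $L^{n-1},\dots,L,\Id$. Cyclic vectors are dense. For a cyclic vector $e$, the map $B\mapsto Be$ is an isomorphism from $\ZZ$ to the tangent space, and the same holds for covectors.

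Thus every field commuting with $L$ has a unique expansion
\begin{equation}\label{exp}
M=m_1L^{n-1}+\dots+m_n\Id .
\end{equation}
A symmetry $M$ is {\it regular} if $\ddd m_1,\dots,\ddd m_n$ are linearly independent, and {\it centred} if $M(\pp)=0$. A conservation law is {\it regular} if it is a cyclic covector. Functions $f_1,\dots,f_n$ form a {\it hierarchy} if $L^*\ddd f_k=\ddd f_{k+1}$ for $k<n$; the hierarchy is {\it regular} if $\ddd f_1$ is. Finally, {\it first} and {\it second companion coordinates} are those in which the matrix of $L$ is, respectively,
$$
C_1=\begin{pmatrix}\sigma_1&1&&\\ \vdots&&\ddots&\\ \sigma_{n-1}&&&1\\ \sigma_n&0&\dots&0\end{pmatrix},
\qquad
C_2=\begin{pmatrix}0&1&&\\ \vdots&&\ddots&\\ 0&&&1\\ \sigma_n&\sigma_{n-1}&\dots&\sigma_1\end{pmatrix}.
$$

\subsection{Main Results: General Theory}

The first two theorems together contain Theorems 1.2, 1.3 and 1.5 of \cite{nij4}.

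\begin{Theorem}\label{tA}
Let $L$ be a $\gl$-regular Nijenhuis operator, smooth or analytic.
\begin{enumerate}
\item If $R$ and $M$ are symmetries of $L$, then $RM$ is a symmetry and $\langle R,M\rangle=0$. In particular, all symmetries are strong and are Nijenhuis operators.
\item If $\theta$ is a conservation law and $M$ is a symmetry, then $M^*\theta$ is a conservation law; in particular, it is closed. If $\theta$ is regular, then every conservation law equals $M^*\theta$ for a unique symmetry $M$.
\item The field \eqref{exp} is a regular (centred) symmetry if and only if $m_1,\dots,m_n$ are first companion coordinates (centred at $\pp$). Functions $f_1,\dots,f_n$ form a regular hierarchy if and only if they are second companion coordinates.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{tB}
Let $L$ be a real analytic Nijenhuis operator which is $\gl$-regular at $\pp$.
\begin{enumerate}
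\item $L$ has a regular centred symmetry and a regular conservation law.
\item Let $U$ be any regular centred symmetry. Then the symmetries of $L$ are exactly the fields
\begin{equation}\label{all}
M=v_1(U)L^{n-1}+\dots+v_{n-1}(U)L+v_n(U),
\end{equation}
where $v_1,\dots,v_n$ are arbitrary analytic functions near $0\in\R$.
\end{enumerate}
\end{Theorem}

The second half of Theorem \ref{tA}(2) is proved in \cite{nij4} in the analytic case. Its smooth version, together with that of Theorem \ref{tB}, is posed there as an open problem (Remark 1.2). Our proof of Theorem \ref{tB} also gives the following partial answer.

\begin{Theorem}\label{tC}
Let $L$ be a smooth $\gl$-regular Nijenhuis operator whose eigenvalues are real at all points near $\pp$. Then both statements of Theorem \ref{tB} hold, with smooth functions $v_i$.
\end{Theorem}

The multiplicities of the eigenvalues may vary from point to point. For a constant nilpotent Jordan block, \eqref{all} becomes the formula of \cite[Theorem 1.4]{nij4}.

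\subsection{Main Results: Applications}

Let $\gamma(x)$ be a {\it cyclic curve}, by which we mean that $\gamma(0)=\pp$ and $\gamma'(0)$ is a cyclic vector. Put $A_0=\Id$ and $A_j=LA_{j-1}-\sigma_j\Id$, and consider the Cauchy problem
\begin{equation}\label{sys}
u_{t_j}=A_j(u)\,u_x\quad (j=1,\dots,n-1),\qquad u(x,0,\dots,0)=\gamma(x).
\end{equation}
This system belongs to the class constructed by Lorenzoni and Magri \cite{lm}. We call a hierarchy $g_1,\dots,g_n$ {\it adapted} to $\gamma$ if $g_k(\gamma(x))=\delta_{kn}x$.\footnote{In \cite{nij4} the index of $\sigma$ in the recursion is shifted by one, and the normalisation is printed as $g_1(\gamma(x))=x$. Both are misprints, as the generating function for the $A_j$ and the equation $g_n=x$ given there show.} An adapted hierarchy is regular, because the $n\times n$ matrix $\ddd g_1(L^{i+j-2}\gamma')$ has ones on the antidiagonal and zeros above it. We write
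$$
r(x,\lambda)=\chi(\gamma(x),\lambda).
$$
The first two items below contain \cite[Theorem 1.7]{nij4}.

\begin{Theorem}\label{tD}
Let $L$ be a $\gl$-regular Nijenhuis operator and $\gamma$ a cyclic curve.
\begin{enumerate}
\item For every adapted hierarchy, the equations
$$
g_1(u)=t_{n-1},\quad\dots,\quad g_{n-1}(u)=t_1,\quad g_n(u)=x
$$
define a solution of \eqref{sys}. Every solution arises in this way.
\item Let $f_1,\dots,f_n$ be any regular hierarchy, and define $\widehat M\in\ZZ$ along $\gamma$ by $\ddd f_k(\widehat M\gamma')=\delta_{kn}$. The adapted hierarchies are exactly those given by $\ddd g_k=M^*\ddd f_k$, $g_k(\pp)=0$, where $M$ is a symmetry equal to $\widehat M$ on $\gamma$.
\item In the analytic case, and in the smooth case with real spectrum, the symmetry $M$, the adapted hierarchy and the solution exist and are unique. In the analytic case,
\begin{equation}\label{abel}
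g_k(u)=\frac1{2\pi\ii}\oint\lambda^{k-1}\left(\int_0^{\psi(u,\lambda)}\frac{\ddd s}{r(s,\lambda)}\right)\ddd\lambda .
\end{equation}
Here the contour is a circle around the spectrum of $L(\pp)$, and $\psi$ is the polynomial in $\lambda$ of degree less than $n$ such that $\psi(L)$ is the symmetry equal to $x\,\Id$ at $\gamma(x)$.
\end{enumerate}
\end{Theorem}

\subsection{Two examples}

\begin{Ex}
Let $L=\operatorname{diag}(u^1,\dots,u^n)$ with distinct $u^i$, and put $x_i=\gamma_i^{-1}(u^i)$. Then $\psi(L)=\operatorname{diag}(x_1,\dots,x_n)$ and $r=\prod_j(\lambda-\gamma_j(x))$. Differentiating \eqref{abel} and taking residues at $\lambda=u^i$, we get
$$
\ddd g_k=\sum_i\frac{(u^i)^{k-1}\,\ddd x_i}{\prod_{j\ne i}\bigl(u^i-\gamma_j(x_i)\bigr)} .
$$
These are Ferapontov's quadratures \cite{fer}, in the form of \cite[Example 1.3]{nij4}.
\end{Ex}

\begin{Ex}
The eigenvalues of $L=\begin{pmatrix}u^1&1\\u^2&0\end{pmatrix}$ collide at the origin. For $\gamma(x)=(0,x)$ we have $r=\lambda^2-x$ and $\psi=u^1\lambda+u^2$. The inner integral in \eqref{abel} is $-\log(1-u^1\lambda^{-1}-u^2\lambda^{-2})$. Hence $g_1=u^1$ and $g_2=u^2+\frac12(u^1)^2$, and the solution is $u=(t_1,\,x-\frac12t_1^2)$.
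\end{Ex}

\section{Proofs: General Theory}

From now on $\lambda$ is a parameter: differentials of functions and forms are taken with respect to $u$ only.

\subsection{The Leibniz rule: proof of Theorem \ref{tA}}\label{s:alg}

Let $m=\sum c_k(u)\lambda^k$ be a polynomial of any degree. Put
$$
M=m(L),\qquad T(\xi)=\sum\ddd c_k(\xi)\,L^k\in\ZZ .
$$
For a field $R$ commuting with $L$, the definition of the bracket can be written with Lie derivatives as
$$
\langle R,M\rangle(\xi,\cdot)=\delta M,\qquad\text{where}\quad \delta=R\,\mathcal L_\xi-\mathcal L_{R\xi}.
$$
Since $\ZZ$ is commutative, $\delta$ obeys the Leibniz rule on fields with values in $\ZZ$. If $\langle R,L\rangle=0$, then $\delta L=0$, so $\delta$ acts on the coefficients $c_k$ only:
\begin{equation}\label{leib}
\langle R,M\rangle(\xi,\cdot)=R\,T(\xi)-T(R\xi).
\end{equation}

\begin{Lemma}\label{crit}
The following conditions are equivalent:
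\begin{enumerate}
\item[\rm(i)] $M$ is a symmetry;
\item[\rm(ii)] $T(B\xi)=B\,T(\xi)$ for all $\xi$ and all $B\in\ZZ$;
\item[\rm(iii)] $T(\xi)\eta=T(\eta)\xi$ for all $\xi,\eta$;
\item[\rm(iv)] the polynomial $K^*\ddd m$ is divisible by $\chi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{leib} with $R=L$, condition (i) says that the element $LT(\xi)-T(L\xi)$ of $\ZZ$ annihilates $\xi$. This element must then vanish for cyclic $\xi$, and by density for all $\xi$. So (i) is equivalent to the identity $LT(\xi)-T(L\xi)=0$. The identity is equivalent to (ii) because $L$ generates $\ZZ$. It is equivalent to (iv) because its left side is the value of the polynomial $\ddd m(K\xi)$ at $\lambda=L$.

If (ii) holds and $e$ is cyclic, then $T(Be)B'e=BB'T(e)e$ is symmetric in $B,B'\in\ZZ$, which is (iii). If (iii) holds, then $T(B\xi)\eta=T(\eta)B\xi=BT(\eta)\xi=BT(\xi)\eta$.
\end{proof}

{\it Statement 1.} By \eqref{leib} with $R=L$ and (ii), every symmetry is strong. Hence \eqref{leib} applies to every symmetry $R$, and (ii) gives $\langle R,M\rangle=0$. Condition (iv) is preserved under products of polynomials, so $RM$ is a symmetry.

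\medskip
{\it Statement 2.} For any $1$-form $\theta$, Cartan's formula for $\ddd$ gives the well-known identity
$$
\ddd(L^{*2}\theta)(\xi,\eta)-\ddd(L^*\theta)(L\xi,\eta)-\ddd(L^*\theta)(\xi,L\eta)+\ddd\theta(L\xi,L\eta)
=\theta\bigl(\langle L,L\rangle(\xi,\eta)\bigr)=0 .
$$
So, by induction, if $\theta$ is a conservation law then all the forms $\theta_j=L^{*j}\theta$ are closed. Therefore $\ddd(M^*\theta_j)=\sum_k\ddd c_k\wedge\theta_{j+k}$, that is,
\begin{equation}\label{dM}
\ddd(M^*\theta_j)(\xi,\eta)=\theta_j\bigl(T(\xi)\eta-T(\eta)\xi\bigr).
\end{equation}
If $M$ is a symmetry, (iii) shows that $M^*\theta$ and $L^*M^*\theta$ are closed. Conversely, if $\theta$ is regular, every $1$-form is $M^*\theta$ for a unique field $M$ commuting with $L$. If this form is a conservation law, then all the forms $M^*\theta_j=L^{*j}M^*\theta$ are closed. The $\theta_j$ span the cotangent space, so \eqref{dM} gives (iii).

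\medskip
{\it Statement 3.} Take $m=\sum m_i\lambda^{n-i}$. In the basis $L^{n-1},\dots,\Id$ of $\ZZ$, the matrix of $T$ is the Jacobi matrix $J=\partial(m_1,\dots,m_n)/\partial u$, and multiplication by $L$ has matrix $C_1$. So (ii) reads $JL=C_1J$, which proves the first claim. In coordinates $f_1,\dots,f_n$, the relations $L^*\ddd f_k=\ddd f_{k+1}$ say that $L$ and $C_2$ have the same first $n-1$ rows. The last rows then agree by the Cayley--Hamilton theorem. Theorem \ref{tA} is proved.

\subsection{A first integral of the fields $(\lambda\,\Id-L)\xi$}\label{s:key}

Let $L$ be analytic, and extend it holomorphically to complex $u$. Fix a closed disc $D\subset\C$ centred at $0$ with the spectrum of $L(\pp)$ in its interior. Let $\OO$ be the ring of functions $h(u,\lambda)$ that are holomorphic near $\{\pp\}\times D$ and real for real arguments. The sign $\equiv$ denotes congruence modulo $\chi\OO$, componentwise for forms. We call $h\in\OO$ a {\it first integral} if
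$$
K^*\ddd h\equiv0 .
$$

Every $h\in\OO$ can be divided by $\chi$ with a polynomial remainder:
\begin{equation}\label{div}
h=q\chi+m,\qquad q,m\in\OO,\quad\deg_\lambda m<n .
\end{equation}
To see this, insert $1=\frac{\chi(\lambda)}{\chi(\mu)}+\frac{\chi(\mu)-\chi(\lambda)}{\chi(\mu)}$ into Cauchy's formula $h(\lambda)=\frac1{2\pi\ii}\oint\frac{h(\mu)\,\ddd\mu}{\mu-\lambda}$ on a circle slightly larger than $\partial D$. The usual function of a matrix $h(L)=h(u,L(u))$ equals $m(L)$.

All roots of $\chi$ lie in $D$, so a polynomial is congruent to zero exactly when it is divisible by $\chi$ as a polynomial. By Lemma \ref{crit}, a polynomial $m$ is thus a first integral if and only if $m(L)$ is a symmetry. Since $\chi(L)=0$, the polynomial $\chi$ is a first integral, and hence so is every multiple $q\chi$. Now \eqref{div} gives, for all $h\in\OO$,
\begin{equation}\label{iff}
h(L)\ \text{is a symmetry}\quad\Longleftrightarrow\quad h\ \text{is a first integral}.
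\end{equation}

\begin{Lemma}\label{key}
For every cyclic curve $\gamma$ there is $\phi\in\OO$ with $\phi(\gamma(x),\lambda)=x$ such that
\begin{enumerate}
\item[\rm(a)] $\phi$ is a first integral;
\item[\rm(b)] $\chi=E\cdot r(\phi,\lambda)$ with $E$ invertible in $\OO$;
\item[\rm(c)] $h\equiv h(\gamma(\phi),\lambda)$ for every first integral $h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix any local coordinates, and take the constant vectors $e=\gamma'(0)$ and $\xi_i=L(\pp)^{i-1}e$, $i=1,\dots,n-1$. Consider the ODE
\begin{equation}\label{ode}
\dot u=K(u)\,\xi,\qquad u(0)=\gamma(z),\qquad\text{where}\quad\xi=y^1\xi_1+\dots+y^{n-1}\xi_{n-1}.
\end{equation}
For small $(y,z)$ and $\lambda$ near $D$, the solution exists for $0\le t\le1$, stays close to $\pp$ and depends holomorphically on $(y,z,\lambda)$. At $(y,z)=0$, the derivatives of $u(1)$ with respect to $z$ and $y^i$ are
$$
e\qquad\text{and}\qquad K\xi_i=\lambda L^{i-1}e-L^ie .
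$$
They form a basis for {\it every} $\lambda$. By the inverse function theorem and the compactness of $D$, we can solve $u=u(1)$ for $y^i,z\in\OO$. These are new coordinates, depending on $\lambda$, and we put $\phi=z$. For $y=0$ the solution is constant, so $\phi(\gamma(x),\lambda)=x$.

(a) Let $K_\eta$ denote the derivative of the matrix $K$ in the direction $\eta$. The operator $K$ is Nijenhuis together with $L$, which in coordinates means
\begin{equation}\label{nij}
K_{K\xi}\,\eta-K_{K\eta}\,\xi=K\,(K_\xi\,\eta-K_\eta\,\xi).
\end{equation}
The variation $w(t)=\partial u(t)/\partial y^i$ is the unique solution of
$$
\dot w=K_w\,\xi+K\xi_i,\qquad w(0)=0 .
$$
Along the same trajectory, define $\eta(t)$ by the linear equation
$$
\dot\eta=K_\eta\,\xi-K_\xi\,\eta+\xi_i,\qquad\eta(0)=0 .
$$
By \eqref{nij}, $\frac{\ddd}{\ddd t}(K\eta)=K_{K\xi}\,\eta+K\dot\eta=K_{K\eta}\,\xi+K\xi_i$. Hence $w=K\eta$. At $t=1$ this says that $\partial_{y^i}=K\eta_i$ for a vector field $\eta_i$ with components in $\OO$. Put $\Omega=\ddd y^1\wedge\dots\wedge\ddd y^{n-1}\wedge\ddd z$. Since $\det K=\chi$, every vector $\zeta$ satisfies
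$$
\ddd\phi(K\zeta)=\Omega(K\eta_1,\dots,K\eta_{n-1},K\zeta)=\chi\cdot\Omega(\eta_1,\dots,\eta_{n-1},\zeta).
$$

(b), (c) Both $\chi$ and $h$ are first integrals. So along \eqref{ode} we have $\dot\chi=a\chi$ and $\dot h=b\chi$, where $a$ and $b$ depend holomorphically on $(y,z,\lambda)$. Therefore
$$
\chi(u(t),\lambda)=r(z,\lambda)\exp\Bigl(\int_0^ta\Bigr),\qquad
h(u(1),\lambda)-h(\gamma(z),\lambda)=r(z,\lambda)\int_0^1b\,\exp\Bigl(\int_0^ta\Bigr)\ddd t .
$$
The first equality at $t=1$ is (b), and the second then gives (c).
\end{proof}

\subsection{All symmetries and a regular conservation law: proof of Theorem \ref{tB}}\label{s:B}

Choose a cyclic curve $\gamma$, take $\phi$ from Lemma \ref{key} and put $U=\phi(L)$.

\begin{Lemma}\label{cauchy}
For any $v_1,\dots,v_n$ there is exactly one symmetry \eqref{exp} with $m_i(\gamma(x))=v_i(x)$. It is given by \eqref{all}.
\end{Lemma}

\begin{proof}
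Put $h=\sum v_i(\phi)\lambda^{n-i}$. This function belongs to $\OO$ because $\phi(\pp,\lambda)=0$, and it is a first integral by (a) and the chain rule. By \eqref{iff}, $h(L)$ is a symmetry, and it has the required values on $\gamma$. It equals \eqref{all} because functions of matrices respect products and compositions. For any other such symmetry, (c) gives $\sum m_i\lambda^{n-i}\equiv h$.
\end{proof}

In particular, $U$ is the unique symmetry equal to $x\,\Id$ at $\gamma(x)$, and it is centred. For its expansion \eqref{exp} we have $T(\gamma')=\Id$, so $T(B\gamma')=B$ for all $B\in\ZZ$. Thus $T$ maps onto $\ZZ$, which means that $U$ is regular.

Every regular centred symmetry arises in this way. Indeed, its coefficients are first companion coordinates, the last coordinate axis is a cyclic curve, and on this axis the symmetry equals $x\,\Id$. So Lemma \ref{cauchy} proves the second statement of the theorem.

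It remains to find a regular conservation law. For $\lambda\in\partial D$ and small $s$ we have $r(s,\lambda)\ne0$, so we may define
\begin{equation}\label{gk}
g_k(u)=\frac1{2\pi\ii}\oint_{\partial D}\lambda^{k-1}\left(\int_0^{\phi(u,\lambda)}\frac{\ddd s}{r(s,\lambda)}\right)\ddd\lambda,\qquad k=1,\dots,n .
\end{equation}
These functions vanish at $\pp$, and they are real for real $u$ by symmetry under conjugation. We have
$$
\ddd g_{k+1}-L^*\ddd g_k=\frac1{2\pi\ii}\oint_{\partial D}\lambda^{k-1}\,\frac{K^*\ddd\phi}{r(\phi,\lambda)}\,\ddd\lambda=0,
$$
because the integrand is holomorphic in $D$ by (a) and (b). Moreover, $r(x,\cdot)$ is monic of degree $n$ with all roots inside $D$, so
$$
\frac{\ddd}{\ddd x}\,g_k(\gamma(x))=\frac1{2\pi\ii}\oint_{\partial D}\frac{\lambda^{k-1}\,\ddd\lambda}{r(x,\lambda)}=\delta_{kn}.
$$
Thus $g_1,\dots,g_n$ is an adapted hierarchy, and $\ddd g_1$ is a regular conservation law. Theorem \ref{tB} is proved.

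\subsection{Smooth operators with real spectrum: proof of Theorem \ref{tC}}\label{s:C}

This subsection is not needed for the results of \cite{nij4}. Now let $D\subset\R$ be a compact interval with the spectrum of $L(\pp)$ in its interior, and let $\OO$ consist of smooth functions near $\{\pp\}\times D$. We use the Malgrange--Mather division theorem \cite{mather}: if $h(u,\lambda)$ is smooth on $V\times\R$, with $V\subset\R^n$ open, and $\chi$ is a monic polynomial in $\lambda$ of degree $n$ with coefficients smooth on $V$, then $h=q\chi+m$, where $q$ is smooth and $m$ is a polynomial in $\lambda$ of degree less than $n$ with smooth coefficients. After a cut-off in $\lambda$, this gives \eqref{div}.

All roots of $\chi$ still lie in $D$, because they are real. Smooth functions of a matrix with real spectrum are defined by their jets at the eigenvalues, and they respect products and compositions. Hence Sections \ref{s:key} and \ref{s:B} apply with ``smooth'' in place of ``holomorphic'', except for the contour integral \eqref{gk}.

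To replace it, divide $E\,\ddd\phi=\chi\kappa+\alpha$, where $\kappa$ and $\alpha$ are $1$-forms and $\alpha=\theta\lambda^{n-1}+\dots$ is polynomial in $\lambda$. Put $\omega=\alpha/\chi$. For $\lambda\in D$ away from the zeros of $\chi$, we have
$$
\omega=\frac{\ddd\phi}{r(\phi,\lambda)}-\kappa .
$$
So $\ddd\omega=-\ddd\kappa$ extends smoothly across these zeros, and so does $K^*\omega$ by (a) and (b). For fixed $u$, both are therefore rational functions of $\lambda$ without poles, and they equal their limits at infinity: $\ddd\omega=0$ and $K^*\omega=\theta$. Consequently $\omega=\sum_{k\ge1}\lambda^{-k}L^{*(k-1)}\theta$ for large $\lambda$, and each coefficient is closed. Write $L^{*(k-1)}\theta=\ddd g_k$ with $g_k(\pp)=0$.

On $\gamma$ we have $E=1$ and $\ddd\phi(\gamma')=1$, so the remainder $\alpha(\gamma')$ equals $1$. Hence $\omega(\gamma')=1/r=\lambda^{-n}+O(\lambda^{-n-1})$, and the hierarchy $g_1,\dots,g_n$ is adapted. Theorem \ref{tC} is proved.

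\section{Proofs: Applications}\label{s:app}

\subsection{The Cauchy problem: proof of Theorem \ref{tD}}

{\it Statement 1.} Put $t_0=x$ and $\partial_{t_n}=0$. Reading $C_2$ by columns, we see that local coordinates $t_{n-1},\dots,t_1,t_0$ are second companion coordinates if and only if
$$
\partial_{t_j}=L\,\partial_{t_{j-1}}-\sigma_j\,\partial_x,\qquad j=1,\dots,n .
$$
This is the recursion that defines the $A_j$, and $A_n=\chi(L)=0$. So the condition is equivalent to $\partial_{t_j}=A_j\partial_x$ for $j<n$, which is the system \eqref{sys} for the inverse map $u(x,t)$. By Theorem \ref{tA}(3), it holds exactly when the functions $g_k=t_{n-k}$ form a hierarchy. The initial condition says that this hierarchy is adapted. Finally, every solution of \eqref{sys} is locally invertible, because the vectors $A_j\gamma'(0)$, $0\le j<n$, form a basis.

\medskip
{\it Statement 2.} The operator $\widehat M$ is well defined because the $\ddd f_k$ form a basis and $\gamma'$ is cyclic. By Theorem \ref{tA}(2), the hierarchies vanishing at $\pp$ are exactly those given by $\ddd g_k=M^*\ddd f_k$, $g_k(\pp)=0$, with $M$ a symmetry. Since $\frac{\ddd}{\ddd x}g_k(\gamma(x))=\ddd f_k(M\gamma')$, such a hierarchy is adapted if and only if $M=\widehat M$ on $\gamma$.

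\medskip
{\it Statement 3.} A regular hierarchy exists by Sections \ref{s:B} and \ref{s:C}, and $M$ exists and is unique by Lemma \ref{cauchy}. By the first two statements, the same holds for the adapted hierarchy and the solution.

The polynomial $\psi$ is the remainder of $\phi$ modulo $\chi$. It is a first integral equal to $x$ on $\gamma$. Also $r(\psi,\lambda)\equiv r(\phi,\lambda)\equiv0$, and the quotient $r(\psi,\lambda)/\chi$ equals $1$ at $u=\pp$, so it is invertible in $\OO$. The computation after \eqref{gk} used only these properties of $\phi$, so it also proves \eqref{abel}. Theorem \ref{tD} is proved.

\begin{Remark}
Solving \eqref{ode} is not a quadrature in general. It can be avoided as soon as one regular symmetry $W=\sum w_iL^{n-i}$ is known. By Lemma \ref{cauchy}, $U=\psi(L)$ satisfies
$$
W=\sum_i(w_i\circ\gamma)(U)\,L^{n-i},
$$
a system of $n$ functional equations for the $n$ coefficients of $\psi$. Its linearisation at $u=\pp$, $U=0$ is multiplication by $T(\gamma'(0))$, where $T$ is the tensor of $W$. This is invertible, because $B\mapsto B\,T(\gamma')=T(B\gamma')$ maps $\ZZ$ onto $\ZZ$. So the system determines $\psi$ locally, and in the analytic case \eqref{abel} integrates \eqref{sys} in quadratures, at singular points too.
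\end{Remark}

\section{Conclusion}

The local theory of symmetries and conservation laws of a $\gl$-regular Nijenhuis operator follows from the identity \eqref{leib} and the ordinary differential equation \eqref{ode}. The two hypotheses have separate roles in Lemma \ref{key}. A cyclic vector makes $(y,z)$ a coordinate system for all $\lambda$ at once, and the Nijenhuis condition keeps the fields $\partial_{y^i}$ in the image of $\lambda\,\Id-L$. Individual eigenvalues never enter, which is why their collisions need no special treatment.

One part of the problem posed in \cite{nij4} is not settled here: the smooth version of Theorem \ref{tB} at singular points near which $L$ has non-real eigenvalues. There one would need \eqref{ode} for non-real $\lambda$, and this equation makes sense only when $L$ extends to complex $u$.

\end{document}
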